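\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sD{\mathcal{D}}
\def\sE{\mathcal{E}}
\def\sL{\mathcal{L}}
\def\sR{\mathcal{R}}
\def\sW{\mathcal{W}}
\def\fB{\mathfrak{B}}
\def\fg{\mathfrak{g}}
\def\bra{\langle}
\def\ket{\rangle}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\id}{id}

\title{A short proof of the classification of K-Engel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns Engel structures on closed $4$-manifolds which are preserved by a Killing vector field.
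Pia proved that a K-Engel manifold is $T^4$, a principal $T^2$-bundle over a surface, or a principal $S^1$-bundle over a $3$-manifold.
We derive this from the fact that an isometry which fixes a tangent frame is the identity.
The proof uses no defining forms, no Chow's Theorem and no theory of orbit types, and the Killing field need not be orthogonal, or even transverse, to the even contact structure.

We also give short proofs of Pia's theorems on structures of rank $1$ and on totally geodesic Engel structures.
Finally we show by an example that the classification needs the Engel structure to be orientable.
\end{abstract}
\maketitle

\section{Introduction}
K-Engel structures were introduced by Pia \cite{pia} as a counterpart of K-contact structures (see \cite{boyer} for the latter).
The main result of that theory describes the manifolds which carry them.
The aim of this note is to give a direct proof of it.

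A $2$-plane field $\sD$ on a $4$-manifold $M$ is an \emph{Engel structure} if $\sE=[\sD,\sD]$ has rank $3$ and $[\sE,\sE]=TM$.
A vector field is \emph{Engel} if $\sD$ is invariant under its flow.
A \emph{K-Engel structure} $(\sD,\,g,\,Z)$ consists of an Engel structure, a Riemannian metric, and an Engel Killing vector field $Z\not\equiv0$ orthogonal to $\sE$.

We assume that $M$ is closed and connected and that $M$ and $\sD$ are orientable.
This is the setting of \cite{pia}, where some of these assumptions are tacit: the proof there uses a compact isometry group, global defining forms for $\sD$, and a field $Z$ without zeros.

\begin{theorem*}[Pia]
A manifold with a K-Engel structure is diffeomorphic to $T^4$, to a principal $T^2$-bundle over a surface, or to a principal $S^1$-bundle over a $3$-manifold.
More precisely, the closure of the flow of $Z$ in $\Isom(M,g)$ is a torus of dimension $k\in\{1,2,3\}$ which acts freely.
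\end{theorem*}

The number $k$ is called the \emph{rank}.
The proof in \cite{pia}, which is the only one we know of, has four steps.
It constructs defining forms adapted to $Z$ (Proposition~2.1 and Lemma~6.3 there).
It computes Lie brackets to obtain a framing which commutes with $Z$ (Proposition~7.1 and Corollary~7.3).
It applies Chow's Theorem to show that all orbits are equivariantly isotopic (Lemma~9.1).
Finally it finds one free orbit by means of the principal orbit type (Lemma~9.2).

We start instead from a framing which is determined by $\sD$, $g$ and the orientations, and does not involve $Z$.
The torus preserves it for this reason alone.
An element of the torus with a fixed point then has trivial differential there, so it is the identity.
This treats all orbits at once, and it never uses the position of $Z$ relative to $\sE$.

The ingredients are not new.
The idea of studying the closure of the flow together with an invariant framing is Pia's, and our treatment of the cases $k=3,4$ is essentially the same as in \cite{pia}.
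The framing we use is well known in sub-Riemannian geometry; we take it from Beschastnyi and Medvedev \cite[Section~2]{bm} (see also \cite[Section~5]{grong}).
That the automorphisms of a framing act freely is a classical principle \cite[Theorem~I.3.2]{kobayashi}; the case we need is proved below in three lines.
Our contribution is to observe that these remarks replace the four steps above.

The introduction of \cite{pia} states two further theorems, and we reprove both.
The first says that a K-Engel structure of rank $k$ gives rise to $k$ linearly independent ones of rank $1$.
The second says that an Engel structure which is totally geodesic and orthogonal to its Reeb distribution admits an integrable Reeb distribution.
No result of \cite{pia} is used in any of our proofs.

\subsection{Structure of the Paper}
In Section~\ref{SEC_Framing} we construct the framing and in Section~\ref{SEC_Topology} we prove the classification.
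These two sections contain the whole proof of the main theorem.

Section~\ref{SEC_RankOne} deals with structures of rank $1$, and Section~\ref{SEC_Geodesic} with totally geodesic ones.
In Section~\ref{SEC_Example} we exhibit a non-orientable $\sD$, on an orientable $M$, for which the classification fails.

\section{The framing of a Riemannian Engel manifold}\label{SEC_Framing}
The Lie bracket induces a nowhere vanishing skew form $\sE\times\sE\to TM/\sE$.
Since $\sE$ has rank $3$, its kernel is a line field $\sW$, the \emph{characteristic line field}.
The form vanishes on $\sD\times\sD$.
Hence $\sW\subset\sD$, since otherwise it would vanish on all of $\sE=\sW\oplus\sD$.

\begin{lemma}[{cf.\ \cite{bm}}]\label{LEM_Framing}
Fix a metric $g$ and orientations of $M$ and $\sD$.
There is a unique positive framing $\fB=\{W,\,X,\,Y,\,V\}$ of $TM$ such that $W$ spans $\sW$, the pair $\{W,\,X\}$ is a positive orthonormal framing of $\sD$, and
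\[
Y=[W,X],\qquad V=[X,Y].
\]
In particular $\fB$ is preserved by every isometry which preserves $\sD$ and the two orientations.
\begin{proof}
Locally there are exactly two choices of $(W,X)$, and they are opposite to each other.
For either choice $Y$ spans $\sE/\sD$.
Moreover $V$ spans $TM/\sE$, because the skew form above is non-degenerate on $\sE/\sW=\bra X,\,Y\ket$.
The two resulting local framings are
\[
\{W,\,X,\,Y,\,V\}\quad\text{and}\quad\{-W,\,-X,\,Y,\,-V\},
\]
and exactly one of them is positive.
So the positive ones glue to a unique global framing.
The last claim follows from uniqueness.
\end{proof}
\end{lemma}

\section{Topology of manifolds with an Engel Killing field}\label{SEC_Topology}
We need two textbook facts, both of which are also used in \cite{pia}.
\begin{itemize}
\item The isometry group of a closed connected Riemannian manifold is a compact Lie group acting smoothly \cite{ms}, \cite[Theorem~II.1.2]{kobayashi}.
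\item If a compact Lie group $G$ acts smoothly and freely on $M$, then $M/G$ is a manifold and $M\to M/G$ is a principal $G$-bundle \cite[Theorem~1.11.4]{dk}.
\end{itemize}

\begin{theorem}\label{THM_Main}
Let $Z\not\equiv0$ be an Engel Killing vector field on $(M,\,\sD,\,g)$, and let $G$ be the closure of its flow in $\Isom(M,g)$.
Then $G$ is a torus of dimension $k\in\{1,2,3\}$ which preserves $\fB$ and acts freely.
Its orbits are the closures of the orbits of $Z$, and $M$ is
\begin{itemize}
\item a principal $S^1$-bundle over a $3$-manifold if $k=1$;
\item a principal $T^2$-bundle over a surface if $k=2$;
\item diffeomorphic to $T^4$ if $k=3$.
\end{itemize}
\begin{proof}
The group $G$ is a non-trivial compact connected Abelian Lie group, hence a torus of dimension $k\ge1$.
The flow of $Z$ preserves $g$, $\sD$ and, by continuity in time, the two orientations.
By Lemma~\ref{LEM_Framing} it preserves $\fB$.
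This is a closed condition in $\Isom(M,g)$, so $G$ preserves $\fB$.

Let $f\in G$.
If $f(p)=p$ then $df_p$ fixes the basis $\fB_p$, so $df_p=\id$ and
\[
f(\exp_pv)=\exp_p(df_p\,v)=\exp_pv\qquad\text{for all }v\in T_pM.
\]
Thus the fixed set of $f$ is open as well as closed, and it is either empty or $M$.

Hence $G$ acts freely, $k\le 4$, and $M$ is a principal $T^k$-bundle over a closed connected $(4-k)$-manifold.
Each fibre is compact and the flow is dense in $G$, so the fibres are the closures of the orbits of $Z$.
If $k=3$ the base is a circle, and the bundle is trivial because $G$ is connected; so $M\cong T^4$.
If $k=4$ then $M\cong G$, and $W$ and $X$ are invariant vector fields on an Abelian group.
This gives $Y=[W,X]=0$, which is impossible.
\end{proof}
\end{theorem}

The theorem in the introduction is the special case $Z\perp\sE$.
Notice that $Z$ has no zeros, since a zero would be fixed by all of $G$.

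\section{K-Engel structures of rank $1$}\label{SEC_RankOne}
We first recall some terminology from \cite{pia}.
\emph{Defining forms} for $\sD$ are $1$-forms $\alpha,\,\beta$ with $\sE=\ker\alpha$ and $\sD=\ker\alpha\cap\ker\beta$.
Since $\beta$ does not vanish on $\sE=[\sD,\sD]$, the form $d\beta$ is non-degenerate on $\sD$.
The \emph{Reeb distribution} of the pair is $\sR=\bra T,\,R\ket$, where $T$ and $R$ are determined by
\[
\begin{matrix}
i_T(\alpha\wedge d\beta)=0,&\alpha(T)=0,&\beta(T)=1,\\
i_R(\beta\wedge d\beta)=0,&\alpha(R)=1,&\beta(R)=0.
\end{matrix}
\]
The pair is called \emph{K-Engel} if $d\alpha^2=d\beta^2=0$ and $\beta\wedge d\alpha=0$.

The next result is \cite[Proposition~9.3]{pia}.
As there, and as in the K-contact case \cite[Theorem~7.1.10]{boyer}, we pass to rational directions in the torus.

\begin{corollary}\label{COR_RankOne}
Let $(\sD,\,g,\,Z)$ be a K-Engel structure of rank $k$.
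There are K-Engel structures $(\sD,\,g_i,\,R_i)$ of rank $1$, for $i=1,\dots,k$, such that $R_1,\dots,R_k$ are linearly independent at every point.
Each $R_i$ is the field $R$ of a pair of K-Engel defining forms $\alpha_i,\,\beta_i$.
\begin{proof}
View the Lie algebra $\fg$ of $G$ as a space of vector fields on $M$.
Those which are everywhere transverse to $\sE$ form an open subset of $\fg$, because $M$ is compact, and this subset contains $Z$.
Generators of circle subgroups are dense in $\fg$, so the subset contains a basis $R_1,\dots,R_k$ consisting of such generators.
These fields are pointwise independent because $G$ acts freely.
The framing $\{W,\,X,\,Y,\,R_i\}$ is $G$-invariant.
If $g_i$ is the metric which makes it orthonormal, then $(\sD,\,g_i,\,R_i)$ is K-Engel of rank $1$.

Define $\alpha_i$ by $\ker\alpha_i=\sE$ and $\alpha_i(R_i)=1$, and set $\beta_i=-i_Xd\alpha_i$.
These are defining forms, because $\beta_i$ vanishes on $\sD$ and $\beta_i(Y)=\alpha_i(V)\ne0$.
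Both are $G$-invariant, so Cartan's formula gives successively
\[
i_{R_i}d\alpha_i=0,\qquad\beta_i(R_i)=0,\qquad i_{R_i}d\beta_i=0.
\]
Hence $R_i$ is the field $R$ of this pair and $d\alpha_i^2=d\beta_i^2=0$.
Finally $2\beta_i\wedge d\alpha_i=-i_X(d\alpha_i^2)=0$.
\end{proof}
\end{corollary}

\section{What if $\sD$ is totally geodesic?}\label{SEC_Geodesic}
This section is independent of the others, and $M$ need not be compact in it.
The distribution $\sD$ is \emph{totally geodesic} if a geodesic tangent to it at one point is tangent to it everywhere.
The following is \cite[Corollary~5.6]{pia}.
We prove it by normalizing $d\beta$ to be the area form of $\sD$.

\begin{theorem}\label{THM_Geodesic}
Let $\alpha,\,\beta$ be defining forms for $\sD$, and let $g$ be a metric for which $\sD$ is totally geodesic and $\sD^\bot=\sR$.
Then there is a function $\mu>0$ such that $\tilde\beta=\mu\beta$ satisfies $d\tilde\beta^2=0$, and the Reeb distribution $\tilde\sR$ of $\alpha,\,\tilde\beta$ is integrable.
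\begin{proof}
Orient $\sD$ by $d\beta$.
On $\sD$ we have $d\tilde\beta=\mu\,d\beta$, so we can choose $\mu>0$ such that $d\tilde\beta(X_1,X_2)=1$ for every local positive orthonormal framing $\{X_1,\,X_2\}$ of $\sD$.
Since $\tilde\beta\wedge d\tilde\beta=\mu^2\beta\wedge d\beta$, we have $\tilde R=R$, and there is a function $c$ with
\[
\sL_R\tilde\beta=i_Rd\tilde\beta=c\tilde\beta.
\]
It follows that $d\tilde\beta(R,X_j)=0$ and that $[R,X_j]$ lies in $\ker\tilde\beta$, which is the orthogonal sum $\sD\oplus\bra R\ket$.
Evaluating $\sL_Rd\tilde\beta=dc\wedge\tilde\beta+c\,d\tilde\beta$ on $(X_1,X_2)$ we get
\begin{align*}
c&=-d\tilde\beta([R,X_1],X_2)-d\tilde\beta(X_1,[R,X_2])\\
&=-\sum_jg([R,X_j],X_j)=\sum_jg(\nabla_{X_j}R,X_j).
\end{align*}
Along a geodesic $\gamma$ with initial velocity $X_j$ we have $g(R,\dot\gamma)\equiv0$.
Differentiating gives $g(\nabla_{X_j}R,X_j)=0$, so $c=0$.

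Thus $i_Rd\tilde\beta=0$, whence $d\tilde\beta^2=0$.
The definition of $\tilde T$ gives $i_{\tilde T}d\tilde\beta=h\alpha$ for some function $h$, and $h=d\tilde\beta(\tilde T,R)=0$.
So $\tilde\sR$ is the kernel of the closed $2$-form $d\tilde\beta$ of constant rank $2$, and it is therefore integrable.
\end{proof}
\end{theorem}

\begin{remark}
The proof only uses that $R$ is orthogonal to $\sD$ and that $\sum_jg(\nabla_{X_j}R,X_j)=0$.
The latter says that $R$ is orthogonal to the mean curvature vector of $\sD$.
\end{remark}

\section{A non-orientable example}\label{SEC_Example}
The orientability of $\sD$ is not written in the statement of the classification in \cite{pia}, so one may ask whether it is needed.
Every manifold in the list admits a free circle action.
We show that a finite quotient of the structure on $T^4$ in \cite[Example~9.5]{pia} does not.
We use Smith's theorem that a continuous map $h:\R^n\to\R^n$ with $h^2=\id$ has a fixed point \cite[Chapter~III]{bredon}.

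\begin{example}
On $\R^4$ with coordinates $(x,y,z,t)$ put
\[
W=\cos(2\pi t)\partial_x+\sin(2\pi t)\partial_y+\partial_z,\quad X=\partial_t,\quad Y=[W,X],\quad Z=\partial_z.
\]
Then $\sD=\bra W,\,X\ket$ is Engel, and $\{W,\,X,\,Y,\,Z\}$ is a framing which commutes with $Z$.
Let $\Gamma$ be the group generated by the translations $\Z^4$ and by
\begin{align*}
\sigma(x,y,z,t)&=(x,\,-y,\,z+\tfrac12,\,-t),\\
\tau(x,y,z,t)&=(-x,\,-y,\,z,\,t+\tfrac12).
\end{align*}
On $\R^4/\Z^4$ the maps $\sigma$ and $\tau$ induce commuting orientation preserving involutions.
None of $\sigma,\,\tau,\,\sigma\tau$ has a fixed point there, since each shifts $z$ or $t$ by $\frac12$.
Hence $M=\R^4/\Gamma$ is a closed orientable manifold.

The framing is preserved by $\Z^4$ and by $\tau$, while $\sigma$ preserves $W$ and $Z$ and reverses $X$ and $Y$.
So $\sD$, $Z$ and the metric making the framing orthonormal descend to $M$.
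They satisfy all conditions for a K-Engel structure, except that $\sD$ is not orientable.

A central element of $\Gamma$ commutes with $\Z^4$, so it is a translation, and it lies in $\Z^4$.
Its vector is fixed by the linear parts of $\sigma$ and $\tau$, so it equals $(0,0,n,0)$ for some $n\in\Z$.
In other words the element is $\sigma^{2n}$.

Now let $\psi_s$, $s\in\R/\Z$, be any smooth circle action on $M$.
It lifts to a flow $\tilde\psi_s$ on $\R^4$ which commutes with $\Gamma$.
The map $\tilde\psi_1$ is a central element of $\Gamma$, say $\sigma^{2n}$.
Then $h=\sigma^{-n}\tilde\psi_{1/2}$ satisfies $h^2=\id$, so it has a fixed point.
Since $h$ covers $\psi_{1/2}$, the action is not free.
Therefore $M$ is not diffeomorphic to any manifold in the list of Theorem~\ref{THM_Main}.
\end{example}

\end{document}
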